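\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mpart}{\textsc{Metric Partitioning}\xspace}
\newcommand{\apart}{\textsc{$A$-Partitioning}\xspace}
\newcommand{\minsum}{\textsc{Min-Sum $k$-Clustering}\xspace}
\newcommand{\kcut}{\textsc{Min $k$-Cut}\xspace}

\begin{document}

\title{Cut to Size:\\ An Approximation Trichotomy for Metric Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
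In metric partitioning, an $n$-point metric space must be split into $k$ parts of prescribed sizes. A pair of points placed in parts $i$ and $j$ costs $A_{ij}$ times their distance, and the total cost is to be minimized. This is the metric quadratic assignment problem with a block flow matrix. We determine, for every symmetric non-negative matrix $A$, which kind of approximation scheme the problem has. Depending on a simple condition on the rows of $A$, it has (i) an efficient polynomial-time scheme, or (ii) a polynomial-time scheme, but no efficient one unless $\mathrm{FPT}=\mathrm{W}[1]$, or (iii) a quasi-polynomial-time scheme, but no polynomial-time $(2-\epsilon)$-approximation under the Almost-Exponential Time Hypothesis. One randomized algorithm gives all three schemes. In particular, min-sum $k$-clustering with prescribed cluster sizes has a $(1+\epsilon)$-approximation in time $2^{(k/\epsilon)^{O(1)}}$ times a fixed polynomial. This improves on the factor $2$ of Guttmann-Beck and Hassin (1998). We also treat clustering with outliers and flow matrices of low non-negative rank.
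\end{abstract}

\section{Introduction}

Many problems in clustering and layout ask us to divide a set of locations among groups of given sizes, so that groups that interact are placed close together. They are special cases of the quadratic assignment problem of Koopmans and Beckmann~\cite{KB57}. Unless $\mathrm{P}=\mathrm{NP}$, that problem has no constant-factor approximation even when the distances form a metric~\cite{Que86}. Its approximability has therefore been studied one interaction pattern at a time~\cite{GH98,GH00,FKK04,HLS09}.

We consider all patterns on a bounded number of groups. In \mpart, the input is a metric space $(X,d)$ on $n$ points, a symmetric non-negative $k\times k$ matrix $A$, and non-negative integers $n_1,\dots,n_k$ with sum $n$. The task is to find a partition $P=(P_1,\dots,P_k)$ of $X$ with $|P_i|=n_i$ that minimizes
\[
\cost(P):=\sum_{i,j=1}^k A_{ij}\sum_{x\in P_i}\sum_{y\in P_j}d(x,y).
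\]
When the matrix is fixed, we call the problem \apart.

Two choices of $A$ are classical. The identity matrix gives \minsum with prescribed sizes, which pays for the distances inside the parts. The matrix with zeros on the diagonal and ones elsewhere gives \kcut with prescribed sizes, which pays for the distances between the parts and includes minimum bisection. For fixed $k$, Guttmann-Beck and Hassin gave a $2$-approximation for the first problem~\cite{GH98} and a $3$-approximation for the second~\cite{GH00}. Fernandez de la Vega, Karpinski and Kenyon~\cite{FKK04} obtained an approximation scheme for the second problem, and left the first one open. Schemes for \minsum are known when the algorithm may choose the sizes~\cite{FKKR03,KLRSZ26}. For arbitrary prescribed sizes, the factor $2$ has, to our knowledge, not been improved.

We distinguish three kinds of approximation schemes. Each returns a partition with exactly the prescribed sizes whose cost is at most $1+\epsilon$ times the optimum. A QPTAS runs in quasi-polynomial time for each fixed $\epsilon$, and a PTAS runs in polynomial time for each fixed $\epsilon$. An efficient PTAS, or EPTAS, runs in time $f(\epsilon)$ times a polynomial that does not depend on $\epsilon$. Our schemes are randomized and succeed with probability at least $1/2$, which can be amplified by repetition.

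\paragraph{Our Results.}
Call an ordered pair $(i,j)$ \emph{null} if $A_{ii}=A_{ij}=0$. Every matrix is of one of the following three types, and its type decides which scheme \apart has (Theorems~\ref{thm:main} and~\ref{thm:hard}).
\begin{itemize}
\item \emph{Type I: rows $i$ and $j$ are equal for every null pair $(i,j)$.} There is an EPTAS.
\item \emph{Type II: rows $i$ and $j$ have the same support for every null pair $(i,j)$, but $A$ is not of type~I.} There is a PTAS, but no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item \emph{Type III: all other matrices.} There is a QPTAS, but no polynomial-time $(2-\epsilon)$-approximation under the Almost-Exponential Time Hypothesis (see Section~\ref{sec:prelim}).
\end{itemize}
Both classical problems are of type~I, and for them our running time is fixed-parameter tractable in $k$ and $\epsilon$ together. All three types occur for $k=3$. The matrix
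\[
\begin{pmatrix}0&1&a\\1&0&0\\a&0&0\end{pmatrix}
\]
is of type~I for $a=1$, of type~III for $a=0$, and of type~II for every other $a>0$.

Allowing $m$ outliers in \minsum adds a zero row and makes the matrix type~III. For this problem we obtain a scheme whose running time is quasi-polynomial in $m$ but polynomial in $n$, and the dependence on $m$ is essentially optimal. We also obtain a QPTAS for metric quadratic assignment when the flow matrix is given as a sum of constantly many non-negative rank-one matrices with polynomially bounded integer factors. These results are in Section~\ref{sec:ext}.

\paragraph{Our Techniques.}
Let $P^*$ be an optimal partition. A standard way to linearize the interaction of $P^*_j$ and $P^*_l$ is to estimate it from a sample of $P^*_l$~\cite{AKK99,AFK02,FKK04}. Here this meets two obstacles. The part $P^*_l$ may be a vanishing fraction of $X$ and still account for most of the cost, so uniform samples miss it. Moreover, the sampling error is proportional to the largest distance involved, which may be far above the average.

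Suppose that $A_{jl}>0$ and $n_j\le n_l$. The relevant length for this pair is $\rho\approx\opt/(n_jn_l)$. Our main structural observation is that, unless $A$ is of type~III, all but $O(n_l)$ points of the \emph{entire} space lie in $k$ balls of radius much smaller than $\rho$ (Lemma~\ref{lem:structure}). We find such balls with the algorithm of~\cite{CKMN01} for $k$-center with outliers. We contract each ball and keep every outlier as a center of its own. In the contracted space, we can imitate one sample from $P^*_l$ with constant probability. Turning outliers into additional centers, and sampling with respect to the resulting coarse clustering, is a technique used for $k$-median with outliers in~\cite{AISX23}, building on~\cite{Chen09}. We use a separate clustering for each interacting pair, and the number of outliers may be as large as $n$.

For the second obstacle, we sample a base point $c$ and write $d(x,y)$ as $d(x,c)+d(y,c)$ minus a correction, which is twice the Gromov product of $x$ and $y$. Since the sizes are prescribed, the first two terms contribute a linear cost. Truncating the correction at $O(\rho)$ can only increase the cost of a partition, and it barely affects $P^*$. We estimate the truncated correction from the sample, solve a linear program, and apply pipage rounding~\cite{AS04}.

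For fixed $A$ and $\epsilon$, a trial succeeds with probability about $2^{-\log K\cdot\log L}$, where $K$ and $L$ measure the size of the contracted space relative to $n_l$ and to $n_j$. The three types correspond to both, one, or neither of these quantities being bounded.

\paragraph{Related Work.}
For \minsum without size constraints, Indyk~\cite{Ind99} gave a scheme for $k=2$, and Fernandez de la Vega, Karpinski, Kenyon and Rabani~\cite{FKKR03} gave one for every fixed $k$. Recently, Karthik, Lee, Rabani, Schwiegelshohn and Zhou~\cite{KLRSZ26} obtained a fixed-parameter scheme that runs in sublinear time, and Dallal and Krauthgamer~\cite{DK26} studied coresets and dimension reduction. Our running time is not sublinear. Our contribution is to handle prescribed sizes and all matrices. When $k$ is part of the input, the problem is APX-hard~\cite{CKL21}. For the version with outliers, Banerjee, Ostrovsky and Rabani~\cite{BOR21} give a constant-factor approximation that may discard additional points.

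For quadratic assignment with bounded entries, Arora, Frieze and Kaplan~\cite{AFK02} achieve additive error $\epsilon n^2$ in quasi-polynomial time, using samples of logarithmic size. This gives no multiplicative guarantee in our setting, where the optimum may be far below $n^2$ times the diameter. Hassin, Levin and Sviridenko~\cite{HLS09} give approximation algorithms for the metric problem with several special flow graphs.

Our lower bound for type~III is a direct reduction from Manurangsi's theorem on densest subgraphs~\cite{Man17}. The lower bound for type~II is a reduction from \textsc{Clique}. It creates a gap in the size of a common neighborhood, as in~\cite{Lin18}, and it does so by hashing, as in~\cite{KLM19}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions.}
We assume that $n\ge2$ and that all numbers in the input are rational. Distinct points may be at distance zero. We write $a^+:=\max\{a,0\}$, and logarithms are to base $2$. For $S,S'\subseteq X$, let $d(S,S'):=\sum_{x\in S}\sum_{y\in S'}d(x,y)$. If both sets are non-empty, let $\bar d(S,S'):=d(S,S')/(|S||S'|)$. Averaging the triangle inequality shows that, for non-empty $S$ and $R$,
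\begin{equation}\label{eq:avg}
\bar d(S,S)\le 2\,\bar d(S,R).
\end{equation}

\paragraph{Instances and labels.}
For an instance $\cI$ of \mpart, $|\cI|$ is its encoding length and $\opt$ is its optimal cost. A \emph{partition} always has the prescribed sizes. Let $\kappa$ be the ratio of the largest to the smallest positive entry of $A$, with $\kappa=1$ if $A=0$. We scale $A$ so that its positive entries lie in $[1,\kappa]$. The indices $1,\dots,k$ are called \emph{labels}. A label $j$ is a \emph{neighbor} of $i$ if $A_{ij}>0$, so a label may be its own neighbor.

\begin{observation}\label{obs:type}
The matrix $A$ is of type~III if and only if there are labels $i,j,l$ (possibly with $j=l$) such that $A_{jl}>0$ and $i$ has no neighbor in $\{i,j,l\}$.
\end{observation}
\begin{proof}
Given such labels, $(i,j)$ is null, and the supports of rows $i$ and $j$ differ at $l$. Conversely, let $(i,j)$ be a null pair whose rows have different supports. If $A_{il}=0<A_{jl}$ for some $l$, we are done. Otherwise the support of row $j$ is strictly contained in that of row $i$. Then $A_{jj}=0$, because $A_{ij}=0$, and $A_{jl}=0<A_{il}$ for some $l$. So the condition holds with $i$ and $j$ exchanged.
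\end{proof}

\paragraph{$k$-center with outliers.}
Given $k$ and $u$, this problem asks for at most $k$ centers in $X$ that cover all but $u$ points within the smallest possible radius. It has a polynomial-time $3$-approximation~\cite{CKMN01}. Running that algorithm for $u=0,1,\dots$ until it returns a radius of at most $3r$ gives the following.

\begin{proposition}[\cite{CKMN01}]\label{prop:center}
Given $k$ and $r>0$, one can find in polynomial time a set $C\subseteq X$ of at most $k$ centers with the following property. If some $k$ balls of radius $r$ cover all but $u$ points, then the balls of radius $3r$ around $C$ cover all but at most $u$ points.
\end{proposition}

\paragraph{Complexity assumptions.}
The \emph{Almost-Exponential Time Hypothesis} (Almost-ETH), formulated in the revised version of~\cite{Man17}, states that for every $\gamma>0$, \textsc{3SAT} on $N$ variables cannot be solved in time $O(2^{N^{1-\gamma}})$. We do not use the original Exponential Time Hypothesis. The assumption $\mathrm{FPT}\ne\mathrm{W}[1]$ states that, for any computable $f$, the existence of a clique of size $b$ cannot be decided in time $f(b)$ times a fixed polynomial. All reductions that we use are deterministic. Hence the lower bounds apply to randomized algorithms if the hypotheses are assumed for randomized algorithms.

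\section{Metric Partitioning with Prescribed Sizes}\label{sec:alg}

All three approximation schemes are cases of the following theorem, in which $A$ is part of the input.

\begin{theorem}\label{thm:main}
For $0<\epsilon\le1/2$, there is a randomized $(1+\epsilon)$-approximation algorithm for \mpart with running time $2^{(k/\epsilon)^{O(1)}\Lambda}\cdot|\cI|^{O(1)}$, where one may take
\[
\Lambda=\begin{cases}
\log^2(2\kappa)&\text{if $A$ is of type I},\\
\log(2\kappa)\cdot\log n&\text{if $A$ is of type I or II},\\
\log^2 n&\text{for every $A$}.
\end{cases}
\]
\end{theorem}

The matrices of the two classical problems have $\kappa=1$ and no null pair of distinct labels. We therefore get the following.

\begin{corollary}
In every metric space, \minsum and \kcut with prescribed sizes have randomized $(1+\epsilon)$-approximation algorithms with running time $2^{(k/\epsilon)^{O(1)}}\cdot|\cI|^{O(1)}$.
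\end{corollary}

We begin the proof of Theorem~\ref{thm:main} by simplifying the instance. Delete all labels with $n_i=0$. If $A$ is of type~I and has a null pair $(i,j)$ with $i\ne j$, then the cost depends on $P_i$ and $P_j$ only through their union. In that case we delete $j$ and add $n_j$ to $n_i$, and we repeat this as long as possible. These steps pass to a principal submatrix, so they increase neither the type nor $\kappa$. We may assume that the resulting matrix is non-zero and that some distance is positive, since otherwise every partition is optimal. Order the labels so that $1\le n_1\le\dots\le n_k$, fix an optimal partition $P^*$, and let
\[
\delta:=1/\lceil 100k^2/\epsilon\rceil .
\]
For type~I, we first dispose of the instances in which one part dominates all others.

\begin{lemma}\label{lem:dominated}
Suppose that $A$ is of type~I. Then either every label $l$ has a neighbor $i$ with $n_i\ge\delta n_l/\kappa$, or a $(1+\epsilon)$-approximation can be computed in polynomial time.
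\end{lemma}
\begin{proof}
If $A_{ll}>0$, take $i=l$. If $A_{ll}=0$, then after the simplification all other labels are neighbors of $l$, so for $l<k$ we can take $i=k$. The remaining case is $l=k$ with $A_{kk}=0$. Let $m:=n-n_k$. If $m>\epsilon n_k/(4\kappa)$, then $n_{k-1}\ge m/k\ge\delta n_k/\kappa$, and we take $i=k-1$.

Suppose that $m\le\epsilon n_k/(4\kappa)$. For a partition $P$, let $Y:=X\setminus P_k$ and
\[
M(P):=2\sum_{j<k}A_{jk}\,d(P_j,P_k),\qquad G(P):=2\sum_{j<k}A_{jk}\,d(P_j,X).
\]
By~\eqref{eq:avg}, and since $A_{jk}\ge1$ for $j<k$, we have $d(Y,Y)\le\frac{2m}{n_k}d(Y,P_k)\le\frac{\epsilon}{4\kappa}M(P)$. Both $\cost(P)$ and $G(P)$ are at least $M(P)$. They exceed it by at most $\kappa\, d(Y,Y)\le\frac\epsilon4M(P)$ and $2\kappa\, d(Y,Y)\le\frac\epsilon2M(P)$, respectively. Minimizing $G$ is a linear assignment problem, and its solution $P$ satisfies
\[
\cost(P)\le(1+\tfrac\epsilon4)G(P)\le(1+\tfrac\epsilon4)G(P^*)\le(1+\tfrac\epsilon4)(1+\tfrac\epsilon2)\opt\le(1+\epsilon)\opt.\qedhere
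\]
\end{proof}

From now on, if $A$ is of type~I, we assume that the first alternative holds.

Let $B>0$ be a number with $B\ge\opt$, which we will guess at the end. We describe a randomized \emph{trial} that tries to find a partition of cost at most $\opt+\epsilon B/2$. An \emph{edge} is a pair $e=(j,l)$ with $j\le l$ and $A_{jl}>0$. Whenever an edge $e$ appears, $j$ and $l$ denote its labels, so that $n_j\le n_l$. Let $w_e:=A_{jl}$ if $j=l$, and $w_e:=2A_{jl}$ otherwise. Let $B_e:=B/A_{jl}$ and $\rho_e:=B_e/(n_jn_l)$. Then $B/\kappa\le B_e\le B$, and
\begin{equation}\label{eq:edges}
\cost(P)=\sum_e w_e\,d(P_j,P_l),\qquad \sum_e w_eB_e\le k^2B,\qquad \bar d(P^*_j,P^*_l)\le\rho_e .
\end{equation}
A label $i$ is \emph{small} if $n_i\le\delta^{-2}$, and \emph{large} otherwise. An edge $(j,l)$ is small or large according as $l$ is. Thus both labels of a small edge are small.

\paragraph{Small edges.}
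We guess the approximate position of every point that has a small label. Let $r_0:=\delta^5B/\kappa$, and let $N\subseteq X$ be a maximal set whose pairwise distances exceed $2r_0$. Assign every point to a nearest point of $N$, which is within distance $2r_0$. This divides $X$ into $|N|$ \emph{cells}. For each small label $i$, draw $n_i$ cells uniformly and independently.

A \emph{bin} is a pair of one of two kinds. For a small label $i$ and a cell $Q$, the bin $(i,Q)$ has as its \emph{demand} the number of times that $Q$ was drawn for $i$. For a large label $i$, the bin $(i,X)$ has demand $n_i$. Let $\cZ$ be the polytope of all $z\in[0,1]^{X\times[k]}$ such that $\sum_i z_{xi}=1$ for every point $x$, and $\sum_{x\in Q}z_{xi}$ equals the demand for every bin $(i,Q)$. Note that $\sum_x z_{xi}=n_i$ for all $z\in\cZ$ and all $i$. We identify a partition with its incidence vector, so the integral points of $\cZ$ are partitions.

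\begin{observation}\label{obs:small}
With probability at least $|N|^{-k/\delta^2}$ we have $P^*\in\cZ$. In that case, every partition $P\in\cZ$ and every small edge $e$ satisfy $d(P_j,P_l)\le d(P^*_j,P^*_l)+8\delta B_e$.
\end{observation}
\begin{proof}
There are at most $k/\delta^2$ draws, and at least one outcome agrees with $P^*$. Moving all points to their assigned points of $N$ changes each distance by at most $4r_0$. After this move, $d(P_j,P_l)$ and $d(P_j^*,P_l^*)$ are equal. Hence they originally differ by at most $8r_0n_jn_l\le8\delta B/\kappa\le8\delta B_e$.
\end{proof}

\paragraph{Large edges.}
The following construction is carried out independently for each large edge $e=(j,l)$. We omit the subscript $e$ from most of the objects involved.

Apply Proposition~\ref{prop:center} with $r=\delta\rho_e$. Call a point an \emph{outlier} if it is farther than $3\delta\rho_e$ from every center, and let $u_e$ be the number of outliers. Let $\pi x:=x$ if $x$ is an outlier, and otherwise let $\pi x$ be a center nearest to $x$. Then
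\begin{equation}\label{eq:snap}
|d(\pi x,\pi y)-d(x,y)|\le6\delta\rho_e\qquad\text{for all }x,y\in X.
\end{equation}
Let $V:=\pi(X)$. For a label $i$ and $v\in V$, let $\nu_i(v):=\min\{|\pi^{-1}(v)|,n_i\}$. Since $\sum_v\nu_i(v)\le kn_i+u_e$, we have
\[
\sum_v\nu_l(v)\le K_en_l\quad\text{and}\quad\sum_v\nu_j(v)\le L_en_j,\qquad\text{where}\quad K_e:=k+\frac{u_e}{n_l},\quad L_e:=k+\frac{u_e}{n_j}.
\]
Let $q$ be the distribution on $V$ that is proportional to $\nu_l$. Let $\mu$ be the distribution of $\pi y$ for a uniformly random $y\in P^*_l$. The algorithm knows $q$ but not $\mu$. The two are related by
\begin{equation}\label{eq:dominate}
\mu(v)\le\nu_l(v)/n_l\le K_e\,q(v)\qquad\text{for all }v\in V.
\end{equation}

Call $e$ \emph{flat} if $l$ has a neighbor $i$ with $n_i\ge\kappa n_j/\delta$. We will see that $P^*_l$ then looks like a single point at the scale $\rho_e$. Define a threshold and a sample size by
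\[
(T_e,s_e):=\begin{cases}(0,\ 1)&\text{if $e$ is flat},\\ \bigl(\rho_e/\delta,\ \delta^{-4}\lceil\log(2L_e/\delta)\rceil\bigr)&\text{otherwise.}\end{cases}
\]
Draw $c,y_1,\dots,y_{s_e}$ independently from $q$. For $v,v'\in V$, let
\[
h(v,v'):=\min\{T_e,\ d(v,c)+d(v',c)-d(v,v')\}\ \in[0,T_e].
\]
For $z\in[0,1]^{X\times[k]}$, write $z_i(v):=\sum_{x\in\pi^{-1}(v)}z_{xi}$, and define
\begin{gather*}
H_v(z):=\sum_{v'\in V}z_l(v')\,h(v,v'),\qquad \widehat H_v:=\frac{n_l}{s_e}\sum_{t=1}^{s_e}h(v,y_t),\\
F_e(z):=n_l\sum_v z_j(v)\,d(v,c)+n_j\sum_v z_l(v)\,d(v,c)-\sum_v z_j(v)\,H_v(z).
\end{gather*}
The quadratic function $F_e$ is our substitute for $d(P_j,P_l)$. In the next two lemmas we analyze draws from $\mu$. We then use~\eqref{eq:dominate} to pass to the actual draws from $q$.

\begin{lemma}\label{lem:truncate}
For every $c$ and every partition $P$, we have $d(P_j,P_l)\le F_e(P)+6\delta B_e$. If $c$ is drawn from $\mu$, then with probability at least $1/2$,
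\begin{equation}\label{eq:goodc}
F_e(P^*)\le d(P^*_j,P^*_l)+38\delta B_e.
\end{equation}
\end{lemma}
\begin{proof}
Let $a(x):=d(\pi x,c)$. For a partition $P$,
\begin{align*}
F_e(P)&=\sum_{x\in P_j}\sum_{y\in P_l}\bigl(a(x)+a(y)-h(\pi x,\pi y)\bigr)\\
&=\sum_{x\in P_j}\sum_{y\in P_l}\Bigl(d(\pi x,\pi y)+\bigl(a(x)+a(y)-d(\pi x,\pi y)-T_e\bigr)^+\Bigr).
\end{align*}
Together with~\eqref{eq:snap}, this proves the first statement. Since $d(\pi x,\pi y)\ge|a(x)-a(y)|$, it also gives $F_e(P^*)\le d(P^*_j,P^*_l)+6\delta B_e+\Delta$, where
\[
\Delta:=\sum_{x\in P^*_j}\sum_{y\in P^*_l}\bigl(2\min\{a(x),a(y)\}-T_e\bigr)^+ .
\]
It remains to show that $\Delta\le32\delta B_e$ with probability at least $1/2$. Let $\bar a_j$ and $\bar a_l$ be the averages of $a$ over $P^*_j$ and $P^*_l$. By~\eqref{eq:snap} and the definition of $\mu$,
\[
\E[\bar a_j]\le\bar d(P^*_j,P^*_l)+6\delta\rho_e,\qquad \E[\bar a_l]\le\bar d(P^*_l,P^*_l)+6\delta\rho_e .
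\]

Suppose that $e$ is flat, and let $i$ be a neighbor of $l$ with $n_i\ge\kappa n_j/\delta$. By~\eqref{eq:avg},
\[
\bar d(P^*_l,P^*_l)\le2\bar d(P^*_l,P^*_i)\le\frac{2B}{n_ln_i}\le2\delta\rho_e .
\]
Thus $\E[\bar a_l]\le8\delta\rho_e$. By Markov's inequality, $\bar a_l\le16\delta\rho_e$ with probability at least $1/2$. In that case $\Delta\le2n_jn_l\bar a_l\le32\delta B_e$.

Suppose that $e$ is not flat. By~\eqref{eq:avg} and~\eqref{eq:edges}, $\E[\bar a_j+\bar a_l]\le3\rho_e+12\delta\rho_e\le5\rho_e$. So with probability at least $1/2$ we have $\bar a_j+\bar a_l\le10\rho_e$, and hence $\bar a_j\bar a_l\le25\rho_e^2$. Every real $b$ satisfies $(2b-T_e)^+\le b^2/T_e$, so the term of $\Delta$ for $(x,y)$ is at most $a(x)a(y)/T_e$. Therefore $\Delta\le n_jn_l\bar a_j\bar a_l/T_e\le25\delta B_e$.
\end{proof}

Let $\widehat F_e$ be the linear function obtained from $F_e$ by replacing each $H_v(z)$ with $\widehat H_v$. To make it accurate, we impose the constraint
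\begin{equation}\label{eq:constraint}
\sum_{v\in V}\nu_j(v)\,\Bigl(\bigl|H_v(z)-\widehat H_v\bigr|-\delta^2T_en_l\Bigr)^+\le\delta B_e .
\end{equation}
This constraint tolerates a few bad estimates. That is why the sample size can depend on $\log L_e$ instead of $\log n$.

\begin{lemma}\label{lem:sample}
Every $z\in\cZ$ that satisfies~\eqref{eq:constraint} has $|F_e(z)-\widehat F_e(z)|\le2\delta B_e$. For every fixed $c$, if $y_1,\dots,y_{s_e}$ are drawn independently from $\mu$, then $P^*$ satisfies~\eqref{eq:constraint} with probability at least $1/2$.
\end{lemma}
\begin{proof}
If $e$ is flat, then $h=0$ and there is nothing to prove. Otherwise $\delta^2T_en_jn_l=\delta B_e$. For $z\in\cZ$ we have $z_j(v)\le\nu_j(v)$ and $\sum_vz_j(v)=n_j$. So~\eqref{eq:constraint} implies
\[
|F_e(z)-\widehat F_e(z)|\le\sum_vz_j(v)\bigl|H_v(z)-\widehat H_v\bigr|\le n_j\cdot\delta^2T_en_l+\delta B_e=2\delta B_e .
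\]

For the second statement, fix $v\in V$. The estimate $\widehat H_v$ is the average of $s_e$ independent variables with values in $[0,T_en_l]$ and mean $H_v(P^*)$. By Hoeffding's inequality,
\[
\Pr\Bigl[\bigl|H_v(P^*)-\widehat H_v\bigr|>\delta^2T_en_l\Bigr]\le2\exp(-2\delta^4s_e)\le2\Bigl(\frac{\delta}{2L_e}\Bigr)^2\le\frac{\delta^2}{2L_e}.
\]
The deviation never exceeds $T_en_l$. Thus, for $z=P^*$, the left side of~\eqref{eq:constraint} has expectation at most $L_en_j\cdot T_en_l\cdot\delta^2/(2L_e)=\delta B_e/2$. Markov's inequality finishes the proof.
\end{proof}

\paragraph{Completing the trial.}
We minimize $\sum_{e\text{ large}}w_e\widehat F_e(z)$ over all $z\in\cZ$ that satisfy~\eqref{eq:constraint} for every large edge. With one auxiliary variable for each positive part in~\eqref{eq:constraint}, this is a linear program of polynomial size. If it is infeasible, the trial returns an arbitrary partition. Otherwise, it rounds an optimal solution using the next lemma, which we prove in Section~\ref{sec:round}.

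\begin{lemma}\label{lem:round}
Given $z\in\cZ$, one can find in polynomial time a partition $P\in\cZ$ with
\[
\sum_{e\text{ large}}w_eF_e(P)\le\sum_{e\text{ large}}w_e\bigl(F_e(z)+\delta B_e\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:trial}
A trial returns a partition of cost at most $\opt+\epsilon B/2$ with probability at least
\[
p:=|N|^{-k/\delta^2}\prod_{e\text{ large}}\frac{1}{4K_e^{\,s_e+1}} .
\]
\end{lemma}
\begin{proof}
For a large edge, call the tuple $(c,y_1,\dots,y_{s_e})$ \emph{good} if~\eqref{eq:goodc} holds and $P^*$ satisfies~\eqref{eq:constraint}. By Lemmas~\ref{lem:truncate} and~\ref{lem:sample}, a tuple drawn from $\mu$ is good with probability at least $1/4$. By~\eqref{eq:dominate}, the probability of each tuple under $q$ is at least $K_e^{-(s_e+1)}$ times its probability under $\mu$. The draws for different edges and for the small labels are independent. Hence, with probability at least $p$, all tuples are good and $P^*\in\cZ$.

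Assume that this happens. Then $P^*$ is feasible for the linear program. Let $z$ be the optimal solution found, and let $P$ be its rounding. With all sums taken over the large edges,
\begin{align*}
\sum w_e\,d(P_j,P_l)&\le\sum w_e\bigl(F_e(z)+7\delta B_e\bigr)\tag{Lemmas~\ref{lem:truncate} and~\ref{lem:round}}\\
&\le\sum w_e\bigl(\widehat F_e(z)+9\delta B_e\bigr)\tag{Lemma~\ref{lem:sample}}\\
&\le\sum w_e\bigl(\widehat F_e(P^*)+9\delta B_e\bigr)\tag{optimality of $z$}\\
&\le\sum w_e\bigl(F_e(P^*)+11\delta B_e\bigr)\tag{Lemma~\ref{lem:sample}}\\
&\le\sum w_e\bigl(d(P^*_j,P^*_l)+49\delta B_e\bigr).\tag{by~\eqref{eq:goodc}}
\end{align*}
We add the bound of Observation~\ref{obs:small} for the small edges and use~\eqref{eq:edges}. This gives $\cost(P)\le\opt+49\delta k^2B\le\opt+\epsilon B/2$.
\end{proof}

The analysis of a trial has so far been valid for every matrix. The type enters through the following bounds on the quantities that determine $p$.

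\begin{lemma}\label{lem:structure}
If $A$ is not of type~III, then $|N|\le k+\kappa k/\delta^5$, and $u_e\le\kappa kn_l/\delta$ for every large edge $e=(j,l)$.
\end{lemma}
\begin{proof}
Fix any edge $e=(j,l)$, small or large. By Observation~\ref{obs:type}, every label $i$ has a neighbor $i'\in\{i,j,l\}$. Since $d(P^*_i,P^*_{i'})\le B$, some point $c_i\in P^*_{i'}$ satisfies $\sum_{x\in P^*_i}d(x,c_i)\le B/n_{i'}$. So for each $r>0$, the number of points of $P^*_i$ that are farther than $r$ from $c_i$ is at most
\begin{equation}\label{eq:far}
\min\Bigl\{n_i,\ \frac{B}{r\,n_{i'}}\Bigr\}.
\end{equation}

For $r=r_0$, this is at most $\kappa/\delta^5$. Thus $k$ balls of radius $r_0$ cover all but $\kappa k/\delta^5$ points. Each ball contains at most one point of $N$, which proves the first bound.

Now take $r=\delta\rho_e\ge\delta B/(\kappa n_jn_l)$. If $n_i\ge n_j$, then $n_{i'}\ge n_j$ for each of the three possible values of $i'$, and~\eqref{eq:far} is at most $\kappa n_l/\delta$. If $n_i<n_j$, then~\eqref{eq:far} is at most $n_i\le n_l$. Thus $k$ balls of radius $\delta\rho_e$ cover all but $\kappa kn_l/\delta$ points. The second bound follows from Proposition~\ref{prop:center}.
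\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $p$,
\begin{equation}\label{eq:p}
\log(1/p)=O\Bigl(k\delta^{-2}\log|N|+\sum_{e\text{ large}}s_e\log(2K_e)\Bigr).
\end{equation}
There are at most $k^2$ edges, and $1/\delta=O(k^2/\epsilon)$. We bound the remaining quantities in the three cases of the theorem.
\begin{itemize}
\item For every $A$, each of $|N|$, $K_e$ and $L_e$ is at most $2n$. So $s_e\le(k/\epsilon)^{O(1)}\log n$.
\item If $A$ is of type I or II, then Lemma~\ref{lem:structure} also bounds $|N|$ and all $K_e$ by $(\kappa/\delta)^{O(1)}$.
\item If $A$ is of type~I, let $e$ be a large edge that is not flat. The neighbor $i$ of $l$ given by Lemma~\ref{lem:dominated} satisfies $\delta n_l/\kappa\le n_i<\kappa n_j/\delta$. So $n_l/n_j\le(\kappa/\delta)^2$, and Lemma~\ref{lem:structure} gives $L_e\le k+k(\kappa/\delta)^3$. Flat edges have $s_e=1$. Hence $s_e\le(k/\epsilon)^{O(1)}\log(2\kappa)$ for all large edges.
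\end{itemize}
In each case we obtain an explicit number $p_0=2^{-(k/\epsilon)^{O(1)}\Lambda}$ such that $p\ge p_0$ whenever $B\ge\opt$.

It remains to choose $B$. Let $d_{\min}$ and $d_{\max}$ be the smallest and the largest positive distance. Every positive cost lies between $d_{\min}$ and $\kappa n^2d_{\max}$. We try $B=2^td_{\min}$ for all integers $0\le t\le\lceil\log(\kappa n^2d_{\max}/d_{\min})\rceil$. For each of these polynomially many values we run $\lceil1/p_0\rceil$ trials, and we return the cheapest partition found. A trial takes time polynomial in $|\cI|$ and $k/\epsilon$, whether or not $B\ge\opt$. This gives the stated running time.

For any one value $B\ge\opt$, some trial succeeds with probability at least $1/2$. If $\opt>0$, one of the values lies in $[\opt,2\opt]$, and a successful trial has cost at most $(1+\epsilon)\opt$. If $\opt=0$, a successful trial for $B=d_{\min}$ has cost less than $d_{\min}$, and hence cost zero.
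\end{proof}

\subsection{Rounding to a Partition}\label{sec:round}

We now prove Lemma~\ref{lem:round}. The functions $F_e$ need not be concave in the directions used by pipage rounding, so we add a term that makes them concave. Let
\[
\Phi(z):=\sum_{e\text{ large}}w_e\Bigl(F_e(z)+T_e\sum_{x\in X}z_{xj}(1-z_{xj})\Bigr).
\]
The added term vanishes on partitions. For $z\in\cZ$ it is at most $T_en_j\le B_e/(\delta n_l)\le\delta B_e$, because $n_l>\delta^{-2}$. It therefore suffices to make $z$ integral, within $\cZ$, without increasing $\Phi$.

Form a bipartite graph on the points and the bins. For each fractional coordinate $z_{xi}$, join $x$ to the unique bin $(i,Q)$ with $x\in Q$. At each point and at each bin, the coordinates sum to an integer, so no vertex has degree one. If $z$ is not integral, the graph therefore contains a simple cycle. Let $\omega$ have entries $+1$ and $-1$ alternately along this cycle, and $0$ elsewhere. The values $\theta$ with $z+\theta\omega\in\cZ$ form a closed interval around $0$. At both ends of the interval, at least one more coordinate is integral.

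We claim that $\Phi(z+\theta\omega)$ is concave in $\theta$. Up to the factor $w_e$, a large edge $e=(j,l)$ contributes to the coefficient of $\theta^2$ the amount
\[
-\sum_x\omega_{xj}\sum_y\omega_{yl}\,h(\pi x,\pi y)\;-\;T_e\sum_x\omega_{xj}^2 .
\]
The label $l$ is large, so it has a single bin, which the cycle visits at most once. Hence the vector $(\omega_{yl})_{y\in X}$ is either zero or has exactly one entry $+1$ and one entry $-1$. As $h$ takes values in $[0,T_e]$, the sum over $y$ has absolute value at most $T_e$. Since $|\omega_{xj}|=\omega_{xj}^2$, the contribution is at most zero. This proves the claim.

By concavity, we can move to one end of the interval without increasing $\Phi$. Integral coordinates never change, so we reach a partition after at most $nk$ moves. Each step length is a current coordinate or one minus a current coordinate, so the common denominator of the coordinates does not grow. The procedure thus runs in polynomial time. \qed

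\section{Lower Bounds}\label{sec:hard}

We show next that no matrix of type II or III admits a better kind of scheme than the one given by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
Let $A$ be a fixed matrix.
\begin{enumerate}
\item[(a)] If $A$ is of type~II, then \apart has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item[(b)] If $A$ is of type~III, then under Almost-ETH, \apart has no polynomial-time $(2-\epsilon)$-approximation for any constant $\epsilon>0$.
\end{enumerate}
\end{theorem}

Both reductions define a graph on $X$. Adjacent points are at distance $1$, and all other pairs of distinct points are at distance $2$. Such distances always form a metric. Labels that we do not mention receive size zero.

\subsection{Matrices of Type II}

We use a small family of subsets that behave like uniformly random subsets.

\begin{proposition}[\cite{AGHP92}]\label{prop:bias}
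Given a finite set $D$ and $\xi>0$, one can construct, in time polynomial in $|D|$ and $1/\xi$, a multiset $\cS$ of subsets of $D$ with the following property. For every $R\subseteq D$, the fraction of members of $\cS$ that contain $R$ is within $\xi$ of $2^{-|R|}$.
\end{proposition}

Indeed, a $\xi$-biased sample space, as constructed in~\cite{AGHP92}, satisfies $|\E_{S\in\cS}(-1)^{|S\cap J|}|\le\xi$ for every non-empty $J\subseteq D$. The indicator of $R\subseteq S$ equals $2^{-|R|}\sum_{J\subseteq R}(-1)^{|J|+|S\cap J|}$, and taking expectations gives the stated property.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
There is a null pair whose rows differ but have the same support. Name its labels $2$ and $3$. Then $A_{22}=A_{23}=A_{33}=0$, so the rows differ at a third label, which we name $1$. By symmetry, we may assume $A_{12}>A_{13}$. Let $\alpha:=2A_{13}$, $\beta:=2(A_{12}-A_{13})>0$ and $\sigma:=A_{11}+\alpha+\beta$. When only these three labels are used,
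\[
\cost(P)=A_{11}\,d(P_1,P_1)+\alpha\,d(P_1,X\setminus P_1)+\beta\,d(P_1,P_2).
\]

Suppose we are asked whether a graph $G$ has a clique of size $b\ge2$. Let $t:=\binom b2$. We may assume that $|E(G)|\ge t$. Set $\xi:=2^{-b-3}\beta/(\sigma t)$, and apply Proposition~\ref{prop:bias} to $V(G)$. By repeating all members of $\cS$ equally often, ensure that $M:=|\cS|$ satisfies $|E(G)|\le\xi M$. Let $X$ be the disjoint union of $E(G)$ and $\cS$, so that $n\le2M$. An edge of $G$ is adjacent to every set in $\cS$ that contains both of its ends, and there are no other adjacencies. Thus each edge is adjacent to between $(\frac14-\xi)M$ and $(\frac14+\xi)M$ points, and each set is adjacent to at most $\xi M$ points. The sizes are
\[
n_1:=t,\qquad n_2:=\lceil(2^{-b}-\xi)M\rceil,\qquad n_3:=n-n_1-n_2 .
\]
Define
\[
U:=A_{11}\cdot2t\xi M+\alpha\bigl(2t(n-t)-t(\tfrac14-\xi)M\bigr)+\beta tn_2 ,
\]
and note that $0<U\le2\sigma tn\le4\sigma tM$.

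Suppose that $G$ has a clique of size $b$. Let $P_1$ consist of its edges, and let $P_2$ consist of $n_2$ sets that contain all of its vertices. Such sets exist by Proposition~\ref{prop:bias}. We have $d(P_1,P_1)\le2t^2\le2t\xi M$ and $d(P_1,P_2)=tn_2$. Moreover, at least $t(\frac14-\xi)M$ pairs in $P_1\times(X\setminus P_1)$ are adjacent. Hence $\opt\le U$.

Suppose that $G$ has no such clique, and let $P$ be any partition. We claim that at most $(2^{-b-1}+\xi)M$ points are adjacent to all of $P_1$. This is clear if $P_1$ contains a member of $\cS$. Otherwise $P_1$ consists of $\binom b2$ distinct edges of $G$. They have at least $b+1$ ends in total, and the claim follows from Proposition~\ref{prop:bias}. So at least $(2^{-b-1}-2\xi)M$ points of $P_2$ are at distance $2$ from some point of $P_1$. Since no point is adjacent to more than $(\frac14+\xi)M$ others, we get
\[
d(P_1,P_2)\ge tn_2+(2^{-b-1}-2\xi)M,\qquad d(P_1,X\setminus P_1)\ge2t(n-t)-t(\tfrac14+\xi)M .
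\]
Using $2^{-b-1}\beta=4\sigma t\xi$, we conclude that
\[
\cost(P)\ge U+2^{-b-1}\beta M-2\xi M(A_{11}t+\alpha t+\beta)\ge U+2\sigma t\xi M\ge(1+\xi/2)\,U .
\]

A $(1+\xi/4)$-approximation therefore distinguishes the two cases. For fixed $A$, the number $\xi$ depends only on $b$, and the reduction takes time polynomial in the size of $G$ and $1/\xi$. So an EPTAS would give a fixed-parameter algorithm for \textsc{Clique}.
\end{proof}

\subsection{Matrices of Type III}

We need only the following weak form of Theorem~1 in the revised version of~\cite{Man17}.

\begin{proposition}[\cite{Man17}]\label{prop:dks}
Assume Almost-ETH, and let $0<\gamma<1$ be a constant. Given a graph $G$ and an integer $2\le t\le|V(G)|$, no polynomial-time algorithm can distinguish the case that $G$ has a clique of size $t$ from the case that every set of $t$ vertices spans at most $\gamma\binom t2$ edges.
\end{proposition}

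\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Take $i,j,l$ as in Observation~\ref{obs:type}. Then $i\notin\{j,l\}$, since $A_{jl}>0$. Let $X:=V(G)$, with the adjacencies of $G$, and set $n_i:=n-t$. If $j=l$, set $n_j:=t$. Otherwise, set $n_j:=\lfloor t/2\rfloor$ and $n_l:=\lceil t/2\rceil$.

Only the ordered pairs of distinct points in $P_j\cup P_l$ contribute to the cost. The sum $\Omega$ of their coefficients does not depend on $P$. Since $A_{jl}\ge1$ and $2\lfloor t/2\rfloor\lceil t/2\rceil\ge\binom t2$, we have $\Omega\ge\binom t2$. If $G$ has a clique of size $t$, then $\opt=\Omega$. In the other case of Proposition~\ref{prop:dks}, at most $2\gamma\binom t2$ of these ordered pairs are at distance $1$. Then every partition costs at least $2\Omega-2\kappa\gamma\binom t2\ge(2-2\kappa\gamma)\Omega$. Taking $\gamma<\epsilon/(2\kappa)$ completes the proof.
\end{proof}

\section{Extensions}\label{sec:ext}

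\subsection{Min-Sum Clustering with Outliers}

Suppose that we discard $m$ points and divide the others into $k$ clusters of prescribed sizes. This is \apart with $k+1$ labels and $A=\mathrm{diag}(1,\dots,1,0)$. The matrix is of type~III, but the difficulty depends only on the number of discarded points.

\begin{theorem}\label{thm:outliers}
\minsum with prescribed sizes and $m$ outliers has a randomized $(1+\epsilon)$-approximation algorithm with running time $2^{(k/\epsilon)^{O(1)}\log^2(m+2)}\cdot|\cI|^{O(1)}$.
\end{theorem}
\begin{proof}
We use the algorithm of Section~\ref{sec:alg}. Here $\kappa=1$, and every edge has $j=l$, so $K_e=L_e$. The bound~\eqref{eq:far} holds, with $i'=i$, for each cluster label $i$. The remaining part has only $m$ points. The proof of Lemma~\ref{lem:structure} therefore gives $|N|\le k+k/\delta^5+m$ and $u_e\le kn_l/\delta+m$. Hence $|N|$, $K_e$ and $L_e$ are all at most $m+(k/\epsilon)^{O(1)}$. By~\eqref{eq:p}, it suffices to run $2^{(k/\epsilon)^{O(1)}\log^2(m+2)}$ trials for each value of $B$.
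\end{proof}

For fixed $k$, this is a PTAS whenever $m\le2^{O(\sqrt{\log n})}$. The same holds if the sizes are free or only restricted to intervals, since we can try all of the at most $(n+1)^k$ size vectors.

Under Almost-ETH, $\log^2(m+2)$ cannot be replaced by $\log^{2-\gamma}(m+2)$ for any $0<\gamma<1$, even for $k=1$. To see this, we use the reduction of Braverman, Ko, Rubinstein and Weinstein~\cite{BKRW17}; see also~\cite{Man17}. It gives a constant $\epsilon_0>0$ such that, under Almost-ETH, no algorithm with running time $2^{O(\log^{2-\gamma}n)}$ distinguishes graphs with a clique of size $t$ from graphs in which every $t$ vertices span at most $(1-\epsilon_0)\binom t2$ edges. Take the metric of Section~\ref{sec:hard} and $m=n-t$. The optimum is $t(t-1)$ in the first case and at least $(1+\epsilon_0)t(t-1)$ in the second.

\subsection{Flow Matrices of Low Non-Negative Rank}

In metric quadratic assignment, we are given a non-negative $n\times n$ flow matrix $W$, and we seek a bijection $\varphi:[n]\to X$ that minimizes $\sum_{a,b}W_{ab}\,d(\varphi(a),\varphi(b))$. The last bound in Theorem~\ref{thm:main} does not depend on $\kappa$, and it stays quasi-polynomial for polylogarithmic $k$. This lets us handle flows that have no block structure.

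\begin{corollary}
Suppose that the flow matrix is given as $W=\sum_{t=1}^rf_tg_t^{\top}$ with $f_t,g_t\in\{0,1,\dots,D\}^n$. Then metric quadratic assignment has a randomized $(1+\epsilon)$-approximation algorithm with running time $2^{(\log(2D)/\epsilon)^{O(r)}\log^2n}$ times a polynomial in the input length.
\end{corollary}
\begin{proof}
Round each positive entry of the $2r$ vectors up to a power of $1+\epsilon$. The resulting matrix $W'$ satisfies $W\le W'\le(1+\epsilon)^2W$ entrywise. Group the indices in $[n]$ by their $2r$ rounded entries. There are $k=(\log(2D)/\epsilon)^{O(r)}$ groups, and $W'_{ab}$ depends only on the groups of $a$ and $b$. Replacing $W'$ by $(W'+W'^{\top})/2$ changes no cost, and gives an instance of \mpart with $k$ labels. Theorem~\ref{thm:main} yields a $(1+\epsilon)^3$-approximation for $W$, and we rescale $\epsilon$.
\end{proof}

\subsection{A Constant Factor for Every Matrix}

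For type~III, a constant factor is still possible in polynomial time. We use the method of Guttmann-Beck and Hassin~\cite{GH98,GH00}, which routes all distances through a few guessed points.

\begin{proposition}
\mpart has a deterministic $3$-approximation algorithm with running time $n^{k^2}\cdot|\cI|^{O(1)}$.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:alg}. For each choice of one point $c_e\in X$ per edge, minimize
\[
\sum_ew_e\bigl(n_l\,d(P_j,\{c_e\})+n_j\,d(P_l,\{c_e\})\bigr)
\]
over all partitions. This is a linear assignment problem, and its objective is at least $\cost(P)$ by the triangle inequality. Suppose that $c_e$ is uniform in $P^*_l$. At $P=P^*$, the expression in parentheses then has expectation $d(P^*_j,P^*_l)+n_jn_l\,\bar d(P^*_l,P^*_l)$, which is at most $3d(P^*_j,P^*_l)$ by~\eqref{eq:avg}. So for some choice of the points, the minimum is at most $3\opt$.
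\end{proof}

\section{Concluding Remarks}

We have classified the size-constrained metric partitioning problems by the kind of approximation scheme that they admit. The answer can be read off from the null pairs of the matrix. It places \minsum with prescribed sizes in the easiest class, and the same problem with arbitrarily many outliers in the hardest.

For a matrix of type~III, our results leave the best polynomial-time ratio between $2$ and $3$, and it would be interesting to determine it as a function of the matrix. We also do not know whether every matrix of type~I has a scheme that reads only $o(n^2)$ distances, or whether the classification stays the same when the distances are raised to a fixed power.

\end{document}
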